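\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\p}{{\bf P}}
\newcommand{\ii}{{\bf i}}
\newcommand{\jj}{{\bf j}}

\begin{document}
\title[A short proof of the general de Finetti theorems]{A short proof of the general de Finetti type theorems in noncommutative probability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Liu's general de Finetti type theorems for classical, free and Boolean independence.
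The original argument takes the free and Boolean de Finetti theorems as input.
Here each of them is derived from one explicit family of matrices, without cumulants or Haar states.
A single induction then determines the distributions in all cases.
In the Boolean case, we also remove the hypotheses on quotient quantum groups.
\end{abstract}

\maketitle

\section{Introduction}

A de Finetti type theorem recovers the structure of an infinite sequence of random variables from the symmetries of its joint distribution.
Invariance under permutations makes the sequence conditionally independent and identically distributed.
Invariance under rotations makes it conditionally Gaussian, as Freedman showed \cite{Fr}.
See \cite{Ka} for the classical theory.

In free probability, the groups are replaced by Wang's quantum groups \cite{Wa1,Wa2}.
K\"ostler and Speicher \cite{KS} proved that invariance under quantum permutations implies freeness with amalgamation, and Curran \cite{Cu2} treated quantum rotations.
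Banica, Curran and Speicher \cite{BCS} used the Weingarten calculus to handle the easy groups $C_g(n)$ and the easy quantum groups $A_g(n)$ of \cite{BS}, for $g=s,h,b,o$.
For Boolean independence, Liu \cite{L1} found a de Finetti theorem based on quantum semigroups, and Hayase \cite{Hay} adapted the Weingarten method to that setting.

In \cite{L2}, Liu dropped the assumption of easiness and showed that the intermediate symmetries lead to the same four types of distribution.
His proof starts from the theorems of de Finetti, of \cite{KS} and of \cite{L1}.
The extension to $*$-random variables in \cite{L3} starts in the same way from a theorem of Curran \cite{Cu1}.
The purpose of this paper is to prove the two main theorems of \cite{L2} directly, with no de Finetti theorem as input.

In the statements, $A\subseteq B$ means that $A$ is a quotient of $B$ by a map which matches the generators.
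The other terms are defined in Sections 2 and 3.
We write $L^{\infty-}=\bigcap_{p<\infty}L^p$.

\begin{theorem}\label{classical}
Let $(x_i)_{i\in\N}$ be real random variables in $L^{\infty-}$, and let $\phi$ be the expectation.
Suppose that for every $n$ their joint moments are invariant under an orthogonal Hopf algebra $E(n)$ with $C_s(n)\subseteq E(n)\subseteq C_o(n)$.
Then there are unital algebras $\B\subseteq\A\subseteq L^{\infty-}$ with $x_i\in\A$, and a $\phi$-preserving conditional expectation $\E:\A\to\B$, with respect to which the following hold.
\begin{itemize}
\item[1.] The $x_i$ are conditionally independent and identically distributed.
\item[2.] If $C_s(k)\subsetneq E(k)\subseteq C_h(k)$ for some $k$, they are symmetric.
\item[3.] If $C_s(k)\subsetneq E(k)\subseteq C_b(k)$ for some $k$, they are shifted Gaussian.
\item[4.] If $E(k_1)\not\subseteq C_h(k_1)$ and $E(k_2)\not\subseteq C_b(k_2)$ for some $k_1,k_2$, they are centered Gaussian.
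\end{itemize}
If the law of the sequence is exchangeable, one can take $\A=L^{\infty-}$ and let $\E$ be the usual conditional expectation given the tail $\sigma$-field.
\end{theorem}

\begin{theorem}\label{main}
Let $(\A,\phi)$ be a $W^*$-probability space generated by selfadjoint elements $(x_i)_{i\in\N}$ whose joint distribution is $E(n)$-invariant for every $n$.
\begin{itemize}
\item \emph{Free case.} Let $\phi$ be faithful, and let the $E(n)$ be orthogonal Hopf algebras with $A_s(n)\subseteq E(n)\subseteq A_o(n)$.
Then there are a $W^*$-subalgebra $1\in\B\subseteq\A$ and a $\phi$-preserving conditional expectation $\E:\A\to\B$, with respect to which the following hold.
\begin{itemize}
\item[1.] The $x_i$ are freely independent and identically distributed.
\item[2.] If $A_s(k)\subsetneq E(k)\subseteq A_h(k)$ for some $k$, they are symmetric.
\item[3.] If $A_s(k)\subsetneq E(k)\subseteq A_b(k)$ for some $k$, they are shifted semicircular.
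\item[4.] If $E(k_1)\not\subseteq A_h(k_1)$ and $E(k_2)\not\subseteq A_b(k_2)$ for some $k_1,k_2$, they are centered semicircular.
\end{itemize}
\item \emph{Boolean case.} Let $\phi$ be non-degenerate, and let the $E(n)$ be orthogonal Boolean quantum semigroups with $B_s(n)\subseteq E(n)\subseteq B_o(n)$.
Then there are a $W^*$-subalgebra $\B\subseteq\A$, possibly with a different unit, and a $\phi$-preserving conditional expectation $\E:\A\to\B$, with respect to which the following hold.
\begin{itemize}
\item[1.] The $x_i$ are Boolean independent and identically distributed.
\item[2.] If $E(k)\not\subseteq B_b(k)$ for some $k$, they are symmetric.
This applies when $E(k)$ has a quotient $E'(k)$ with $A_s(k)\subsetneq E'(k)\subseteq A_h(k)$.
\item[3.] If $E(k)\not\subseteq B_h(k)$ for some $k$, they are shifted Bernoulli.
This applies when $E(k)$ has a quotient $E'(k)$ with $A_s(k)\subsetneq E'(k)\subseteq A_b(k)$.
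\item[4.] If $E(k_1)\not\subseteq B_h(k_1)$ and $E(k_2)\not\subseteq B_b(k_2)$ for some $k_1,k_2$, they are centered Bernoulli.
This applies when there are quotients $E'(k_l)\subseteq A_o(k_l)$ of $E(k_l)$, $l=1,2$, with $E'(k_1)\not\subseteq A_h(k_1)$ and $E'(k_2)\not\subseteq A_b(k_2)$.
\end{itemize}
\end{itemize}
\end{theorem}

The conditions on quotients are the Boolean hypotheses of \cite{L2}, with misprints corrected.
Remarks \ref{moments} and \ref{reading} compare our statements with the printed ones.

In all three cases, the conditional expectation comes from the projection $Q$ onto the vectors fixed by the permutations.
The rest of the proof consists of three observations.
\begin{itemize}
\item In the free case, subtract from each factor of an alternating product its average over a block of $N$ indices.
The new product has expectation exactly zero, and freeness follows as $N\to\infty$.
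This replaces the factorization theorem and the analysis of crossing patterns in \cite{KS}, and the Weingarten estimates in \cite{BCS}.
\item In the Boolean case, two projections in $M_2(\C)$ show that $x_iU=x_i$ for every permutation unitary $U$ which fixes the index $i$.
Boolean independence for $a\mapsto QaQ$ follows by averaging.
No shift endomorphism is needed, and the unital and non-unital cases of \cite{L1} are treated together.
\item For each $m$, either the $m$-th cumulant vanishes or the $m$-th powers in each column of the symmetry matrix sum to $1$.
One induction proves this for all three independences and gives statements 2--4.
It uses neither the comultiplication nor the intertwiners of the easy quantum groups.
\end{itemize}
Apart from textbook analysis, the only result we quote is Speicher's theorem that mixed free cumulants vanish.

Several ingredients come from earlier work.
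Conditional expectations are built as limits of averages in \cite{Cu1,Cu2,BCS}, and the method of Lemma \ref{transfer} is that of \cite[Section 4]{KS}.
Block diagonal magic matrices are used in \cite{KS}.
The state given by free families of projections is due to Curran \cite[Section 4]{Cu3}, who evaluates it by free cumulants.
Asymptotic centering appears in Lehner's work on weak freeness \cite{Le}.
The description of the Boolean conditional expectation as a compression is found in \cite[Section 2.2]{Hay}.
The comparison of the top cumulant with a power sum, and the spectral inequality in Lemma \ref{power}, are from \cite{L2}; our third observation is a rearrangement of that argument.
The main simplification lies in the identities \eqref{exact} and \eqref{absorb}, which we have not seen elsewhere.

The paper is organized as follows.
Section 2 fixes the notation for independence and cumulants.
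Section 3 describes the symmetries and proves a lemma on power sums.
Section 4 establishes the three independence relations.
Section 5 completes the proofs and gives an application.

\section{Preliminaries}

\subsection{Noncommutative probability}
A $W^*$-probability space $(\A,\phi)$ is a von Neumann algebra with a normal state.
The state is \emph{non-degenerate} if its GNS representation is faithful.
A \emph{conditional expectation} from an algebra $\A$ onto a subalgebra $\B$ is a $\B$-bimodule map $\E:\A\to\B$ which is the identity on $\B$.

Let $\B\langle X\rangle$ be the span of the monomials $b_0Xb_1\cdots Xb_m$ with $m\geq0$ and $b_k\in\B\cup\{1\}$.
Let $\B\langle X\rangle_0$ be the span of those with $m\geq1$.

\begin{definition}
The $x_i\in\A$ are \emph{identically distributed} if, for each $p\in\B\langle X\rangle$, the element $\E[p(x_i)]$ does not depend on $i$.
Writing $a_k=p_k(x_{i_k})$ with $p_k\in\B\langle X\rangle$, they are
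\begin{itemize}
\item \emph{conditionally independent} if $\A$ is commutative and $\E[a_1\cdots a_m]=\E[a_1]\cdots\E[a_m]$ whenever the $i_k$ are distinct;
\item \emph{freely independent} if $\E[a_1\cdots a_m]=0$ whenever $i_k\neq i_{k+1}$ and $\E[a_k]=0$ for all $k$;
\item \emph{Boolean independent} if $\E[a_1\cdots a_m]=\E[a_1]\cdots\E[a_m]$ whenever $i_k\neq i_{k+1}$ and $p_k\in\B\langle X\rangle_0$ for all $k$.
\end{itemize}
\end{definition}

\subsection{Partitions and cumulants}
Let $D(m)$ be the set of all partitions of $[m]=\{1,\dots,m\}$ in the classical case, of the noncrossing ones in the free case, and of the interval ones in the Boolean case.
For $\jj=(j_1,\dots,j_m)$, we write $\pi\leq\ker\jj$ if $\jj$ is constant on each block of $\pi$.
The cumulants $\kappa_m:\A^m\to\B$ are determined by
$$\E[a_1\cdots a_m]=\sum_{\pi\in D(m)}\kappa_\pi(a_1,\dots,a_m).$$
In the classical and Boolean cases, $\kappa_\pi$ is the product of the cumulants of the blocks, taken from left to right.
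In the free case, one evaluates the cumulant of an interval block, multiplies a neighboring argument by the result, deletes the block and repeats.

We say that \emph{$\kappa_m$ vanishes} if $\kappa_m(b_0x_1b_1,x_1b_2,\dots,x_1b_m)=0$ for all $b_k\in\B\cup\{1\}$.
Then $\kappa_\pi$ is zero on such arguments for every $\pi$ with a block of size $m$.
As in \cite{L2}, the distribution of $x_1$ is \emph{symmetric} if all odd cumulants vanish.
It is \emph{shifted Gaussian}, \emph{semicircular} or \emph{Bernoulli}, according to the case, if $\kappa_m$ vanishes for all $m\geq3$.
It is \emph{centered} if $\kappa_1$ vanishes as well.

For an independent and identically distributed sequence, we have
\begin{equation}\label{mc}
\E[x_{j_1}b_1\cdots x_{j_m}b_m]=\sum_{\pi\in D(m),\ \pi\leq\ker\jj}\kappa_\pi(x_1b_1,\dots,x_1b_m).
\end{equation}
In the free case, \eqref{mc} holds for all $b_k\in\B$ by Speicher's theorem \cite{Sp}; see also \cite[Section 2.4]{KS}.
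In the other two cases we need it only for $b_k=1$, where it is immediate.
Indeed, the left side factors over the classes of equal indices, or over the maximal runs of equal indices, and one expands each factor in cumulants.

\section{Noncommutative distributional symmetries}

\begin{definition}
Let $C$ be a unital $C^*$-algebra.
An \emph{orthogonal pair} $(u,\p)$ of size $n$ consists of a matrix $u\in M_n(C)$ with selfadjoint entries and $\|u\|\leq1$, and a projection $\p\in C$, such that
$$\sum_k u_{ik}u_{jk}\p=\sum_k u_{ki}u_{kj}\p=\delta_{ij}\p\qquad(i,j\in[n]).$$
The pair is
\begin{itemize}
\item \emph{magic} if all $u_{ij}$ are projections;
\item \emph{cubic} if $u_{ij}u_{ik}\p=u_{ji}u_{ki}\p=0$ for all $i$ and all $j\neq k$;
\item \emph{bistochastic} if $\sum_k u_{ik}\p=\sum_k u_{ki}\p=\p$ for all $i$.
\end{itemize}
\end{definition}

For $g=o,s,h,b$, let $B_g(n)$ be the universal unital $C^*$-algebra of an orthogonal, magic, cubic or bistochastic pair, respectively.
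Imposing $\p=1$ gives $A_g(n)$, and imposing commutativity as well gives $C_g(n)$.
An orthogonal Boolean quantum semigroup is generated by an orthogonal pair, and an orthogonal Hopf algebra by one with $\p=1$.
Their coalgebra structure plays no role here.
We write $A\subseteq B$ if some unital $*$-homomorphism $B\to A$ sends the generating pair to the generating pair.
For example, $E(n)\subseteq B_h(n)$ says that the generating pair of $E(n)$ is cubic.

\begin{definition}
Extend $u$ by $u_{ji}=\delta_{ji}1$ when $\max(i,j)>n$, and put $u_{\jj,\ii}=u_{j_1i_1}\cdots u_{j_mi_m}$.
The sequence $(x_i)_{i\in\N}$ is \emph{$(u,\p)$-invariant} if
\begin{equation}\label{inv}
\sum_{\jj}\phi(x_{j_1}\cdots x_{j_m})\,u_{\jj,\ii}\p=\phi(x_{i_1}\cdots x_{i_m})\,\p
\end{equation}
for all $m$ and all $\ii\in\N^m$.
It is \emph{$E(n)$-invariant} if this holds for the generating pair of $E(n)$.
\end{definition}

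This is the notion used in \cite{L2}.
It says that the substitution $x_i\mapsto\sum_jx_j\otimes u_{ji}$ preserves moments after multiplication by $\p$, and it passes to quotients.

\begin{lemma}\label{power}
Let $(u,\p)$ be an orthogonal pair, and put $s_m(i)=\sum_{j=1}^n u_{ji}^m$.
Suppose that, for some $m$, we have $s_m(i)\p=\p$ for all $i\in[n]$.
If $m\geq3$, the pair is cubic.
If $m$ is odd, the pair is bistochastic.
\end{lemma}

\begin{proof}
If $m=1$, the row sums are $\sum_l u_{il}\p=\sum_{k,l}u_{il}u_{kl}\p=\p$, as required.

Let $m\geq3$.
We have $u_{ji}^2-u_{ji}^m\geq0$ and $\sum_j\p(u_{ji}^2-u_{ji}^m)\p=0$, so $(u_{ji}^2-u_{ji}^m)\p=0$.
Represent $C$ faithfully, and let $\xi$ be in the range of $\p$.
The spectral measure of $u_{ji}$ at $\xi$ is then carried by $\{-1,0,1\}$.
Hence $\eta=u_{ji}\xi$ satisfies $\|u_{ji}\eta\|=\|\eta\|$.
The squares of the entries in a row or column sum to at most $1$, because $\|u\|\leq1$.
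So all other entries of row $j$ and of column $i$ annihilate $\eta$, and the pair is cubic.

If $m\geq3$ is odd, the spectral measure is carried by $\{0,1\}$.
Then $s_1(i)\p=s_2(i)\p=\p$, and the case $m=1$ applies.
\end{proof}

\section{Independence from permutation symmetries}

From now on we are in the classical, free or Boolean case of Section 1.
We assume only that the sequence is invariant under all $C_s(n)$, all $A_s(n)$ or all $B_s(n)$, respectively.
In each case, permutation matrices show that the joint moments are exchangeable.

\subsection{Invariant vectors}
Let $\R$ be the unital algebra generated by the $x_i$, and let $\R_{>n}$ be the one generated by the $x_i$ with $i>n$.
In the classical case, let $H$ be the closure of $\R$ in $L^2$, and let $\Omega=1$.
In the other cases, let $(H,\Omega)$ be the GNS space of $\phi$, and regard $\A$ as acting on $H$.
Then $\R\Omega$ is dense in $H$.

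By exchangeability, each finite permutation $\sigma$ defines a unitary $U_\sigma$ on $H$ by
$$U_\sigma x_{i_1}\cdots x_{i_m}\Omega=x_{\sigma(i_1)}\cdots x_{\sigma(i_m)}\Omega .$$
In the free and Boolean cases, $U_\sigma x_iU_\sigma^*=x_{\sigma(i)}$.
The projections $Q_N=\frac1{N!}\sum_{\sigma\in S_N}U_\sigma$ decrease strongly to the projection $Q$ onto the vectors fixed by all $U_\sigma$.
If $v_j\in H$ and $U_\sigma v_j=v_{\sigma(j)}$ for all $\sigma$ and $j$, then
\begin{equation}\label{average}
\frac1{|J|}\sum_{j\in J}v_j\longrightarrow Qv_1\qquad\text{as }|J|\to\infty .
\end{equation}
Indeed, the difference of the two sides is $U_\sigma(Q_{|J|}-Q)v_1$ for a suitable $\sigma$.

We define $\E$ by
$$\E[a]=Qa\ \ \text{(classical)},\qquad \E[a]\Omega=Qa\Omega\ \ \text{(free)},\qquad \E[a]=QaQ\ \ \text{(Boolean)}.$$
The first and the last are shown to be conditional expectations in Propositions \ref{cl} and \ref{bool}.

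In the free case, $\Omega$ is separating, so $\A'\Omega$ is dense.
Therefore a bounded sequence $a_l\in\A$ converges strongly in $\A$ as soon as $a_l\Omega$ converges.
In particular, the averages $\frac1{N!}\sum_{\sigma\in S_N}U_\sigma aU_\sigma^*$ converge strongly to the unique $\E[a]\in\A$ with $\E[a]\Omega=Qa\Omega$.
Let $\B$ be the $W^*$-algebra of those elements of $\A$ which commute with all $U_\sigma$.
Since $U_\sigma\E[a]U_\sigma^*\Omega=\E[a]\Omega$, we have $\E[a]\in\B$.
The averages are $\phi$-preserving unital $\B$-bimodule maps, so $\E$ is a $\phi$-preserving conditional expectation onto $\B$.

\begin{lemma}\label{transfer}
Suppose that the sequence is invariant under a pair $(u,\p)$ of size $n$, and let $\ii\in[n]^m$.
Let $b_1,\dots,b_m\in\B$ in the free case, and let $b_1=\dots=b_m=1$ otherwise.
Then
$$\sum_{\jj\in[n]^m}\E[x_{j_1}b_1\cdots x_{j_m}b_m]\otimes u_{\jj,\ii}\p=\E[x_{i_1}b_1\cdots x_{i_m}b_m]\otimes\p .$$
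\end{lemma}

\begin{proof}
Every $\zeta\in QH$ lies in the closure of $\R_{>n}\Omega$.
To see this, approximate $\zeta$ by $a\Omega$ with $a\in\R$, and permute the variables of $a$ beyond $n$; the distance to $\zeta$ does not change.
In the free case, apply this to $\zeta=b\Omega$ for $b\in\B$, choosing $\|a\|\leq\|b\|$ by Kaplansky's theorem.
It follows that $b$ is the strong limit of a bounded sequence in $\R_{>n}$.

Let $\psi$ be a linear functional on $C$.
It suffices to show that $\E[z]=0$ for
$$z=\sum_{\jj\in[n]^m}\psi(u_{\jj,\ii}\p)\,x_{j_1}b_1\cdots x_{j_m}b_m-\psi(\p)\,x_{i_1}b_1\cdots x_{i_m}b_m .$$
The extended matrix $u$ acts trivially on the indices beyond $n$.
So \eqref{inv} gives $\phi(a^*za')=0$ when $a$, $a'$ and the $b_k$ all lie in $\R_{>n}$.
In the free case, this extends to $b_k\in\B$ by strong approximation.
Now let $a\Omega$ and $a'\Omega$ tend to vectors of $QH$, keeping $a'=1$ in the classical case.
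We get $Qz=0$ in the classical case and $QzQ=0$ otherwise.
Hence $\E[z]=0$.
\end{proof}

\subsection{Free independence}

\begin{proposition}\label{free}
In the free case, the $x_i$ are freely independent and identically distributed with respect to $\E$.
\end{proposition}

\begin{proof}
They are identically distributed because $QU_\sigma=Q$ and $U_\sigma$ commutes with $\B$.
Let $i_1,\dots,i_m\in[r]$ with $i_k\neq i_{k+1}$, and let $p_k\in\B\langle X\rangle$ with $\E[p_k(x_1)]=0$.

Fix $N$.
Let $C$ be the reduced $C^*$-algebra of the free product of $r$ copies of $\Z_N$, and let $\tau$ be its canonical trace.
Let $e^i_s$, $s\in\Z_N$, be the minimal projections in the group algebra of the $i$-th factor.
Each $e^i_s-\frac1N$ is a linear combination of nontrivial elements of that factor.
Split $[rN]$ into sets $J_1,\dots,J_r$ of size $N$ with $i\in J_i$, and identify $J_i$ with $\Z_N$ so that $i$ corresponds to $0$.
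Put $u_{jl}=e^i_{j-l}$ for $j,l\in J_i$, and let the other entries be $0$.
Then $(u,1)$ is a magic pair.

On polynomials in $X_1,\dots,X_{rN}$ with coefficients in $\B$, let $\alpha$ be the homomorphism given by $X_l\mapsto\sum_jx_j\otimes u_{jl}$ and $b\mapsto b\otimes1$.
By Lemma \ref{transfer}, $(\E\otimes\tau)\alpha(f)=\E[f(x)]$ for every polynomial $f$.
Each column of $u$ is a partition of unity, so $\alpha(p(X_l))=\sum_jp(x_j)\otimes u_{jl}$ for $p\in\B\langle X\rangle$.
Since the rows also sum to $1$, the polynomial
$$f_k=p_k(X_{i_k})-\frac1N\sum_{l\in J_{i_k}}p_k(X_l)\qquad\text{satisfies}\qquad
\alpha(f_k)=\sum_{j\in J_{i_k}}p_k(x_j)\otimes\Big(e^{i_k}_j-\frac1N\Big).$$
The second tensor factors of $\alpha(f_1\cdots f_m)$ are thus combinations of nontrivial reduced words, on which $\tau$ is zero.
Therefore
\begin{equation}\label{exact}
\E[f_1(x)\cdots f_m(x)]=0\qquad\text{for every }N.
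\end{equation}
Apply \eqref{average} to $v_j=p_k(x_j)\Omega$, for which $Qv_1=0$.
It shows that $f_k(x)\to p_k(x_{i_k})$ boundedly and strongly as $N\to\infty$.
Since $\E[a]\Omega=Qa\Omega$, we conclude that $\E[p_1(x_{i_1})\cdots p_m(x_{i_m})]=0$.
\end{proof}

\subsection{Classical independence}

\begin{proposition}\label{cl}
In the classical case, let $\B$ be the unital algebra generated by the $\mu_r=Qx_1^r$, $r\geq1$, and let $\A$ be generated by $\B$ and the $x_i$.
Then $\A\subseteq L^{\infty-}$, the map $\E:\A\to\B$ is a $\phi$-preserving conditional expectation, and the $x_i$ are conditionally independent and identically distributed.

If the law is exchangeable, the same holds for the conditional expectation on $L^{\infty-}$ given the tail $\sigma$-field, and this map extends $\E$.
\end{proposition}

\begin{proof}
By \eqref{average}, $|J|^{-1}\sum_{j\in J}x_j^r\to\mu_r$ in $L^2$.
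These averages are bounded in every $L^p$, $p<\infty$, so by Fatou's lemma and H\"older's inequality they converge in every such $L^p$.
Thus each $b\in\B$ is, for every $n$, a limit in all these spaces of elements of $\R_{>n}$.
It follows that $\A\subseteq H\cap L^{\infty-}$ and that $U_\sigma(ba)=b\,U_\sigma a$ for $a\in\R$.

Hence $Q$ fixes $\B$, and $Q(b\,x_{i_1}^{r_1}\cdots x_{i_l}^{r_l})$ is the same for all distinct $i_1,\dots,i_l$.
Average each $i_k$ over a set $J_k$, with the $J_k$ disjoint, and let their sizes tend to infinity.
This gives
\begin{equation}\label{product}
\E[b\,x_{i_1}^{r_1}\cdots x_{i_l}^{r_l}]=b\,\mu_{r_1}\cdots\mu_{r_l}.
\end{equation}
Together with $Q1=1$, this proves the first part.

Suppose that the law is exchangeable.
The $\mu_r$ are tail measurable, and tail events are unchanged by finite permutations.
So the same averaging proves \eqref{product} for the tail conditional expectation and all tail measurable $b\in L^{\infty-}$.
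\end{proof}

\begin{remark}\label{moments}
In \cite{L2}, invariance is defined by moments, but the classical proof quotes de Finetti's theorem, which concerns laws.
Theorem \ref{classical} covers both readings.
They must be distinguished, because exchangeable moments alone need not give a suitable $\sigma$-field.

For example, let $G$ be standard normal and let $Z=e^G$.
As in Stieltjes' example, $\sin(2\pi G)$ is orthogonal to all powers of $Z$.
Given $G$, let $\epsilon_i$ be independent signs with mean $\sin(2\pi G)$ for $i=1$ and mean $0$ for $i>1$.
The variables $x_i=Z+\epsilon_i$ have exchangeable moments.
If they were conditionally independent and identically distributed given a $\sigma$-field $\mathcal G$, the law of large numbers would give $\E[x_1|\mathcal G]=Z$.
This would force $\E[x_1|Z]=Z$, which is false.
\end{remark}

\subsection{Boolean independence}

\begin{proposition}\label{bool}
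In the Boolean case, $Q\in\A$.
The map $\E[a]=QaQ$ is a $\phi$-preserving conditional expectation onto $\B=Q\A Q$, and the $x_i$ are Boolean independent and identically distributed.
\end{proposition}

\begin{proof}
\emph{Step 1.} We show that
\begin{equation}\label{absorb}
x_iU_\sigma=x_i=U_\sigma x_i\qquad\text{whenever }\sigma(i)=i.
\end{equation}
It is enough to prove the first equality for a transposition $\sigma=(k\ l)$ with $k,l\neq i$.
In $M_2(\C)$, take
$$q=\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad \p=\frac12\begin{pmatrix}1&1\\1&1\end{pmatrix},\qquad\text{so that}\quad \p q\p=\p(1-q)\p=\tfrac12\p .$$
Put $u_{ii}=\p$, $u_{kk}=u_{ll}=q$ and $u_{kl}=u_{lk}=1-q$, and let $u$ agree with the identity matrix elsewhere.
Then $\|u\|=1$, and $uu^t=u^tu$ is diagonal with entries $1$ and $\p$.
So $(u,\p)$ is a magic pair.

The substitution defined by $u$ sends $x_i$ to $x_i\otimes\p$.
It sends a word $w$ without the letter $x_i$ to $w\otimes q+\sigma(w)\otimes(1-q)$.
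Let $w_0,\dots,w_t$ be such words, possibly empty, and put $\tilde w_s=\frac12(w_s+\sigma(w_s))$.
Multiplying \eqref{inv} by $\p$ on the left, we get
$$\phi(w_0x_iw_1\cdots x_iw_t)=\phi(\tilde w_0x_i\tilde w_1\cdots x_i\tilde w_t).$$
The right side is unchanged if any $w_s$ is replaced by $\sigma(w_s)$.
Hence $\phi(wx_i\sigma(w'))=\phi(wx_iw')$ for arbitrary words $w,w'$, which means that $x_iU_\sigma=x_i$.

\emph{Step 2.} Let $i\neq j$.
A permutation $\sigma$ with $\sigma(j)\neq i$ can be written as $\sigma'\sigma''$, where $\sigma'=(j\ \sigma(j))$ fixes $i$ and $\sigma''$ fixes $j$.
Then $x_iU_\sigma x_j=x_ix_j$ by \eqref{absorb}.
For large $N$, such permutations make up the fraction $1-\frac1N$ of $S_N$.
Averaging over $S_N$ and letting $N\to\infty$ gives $x_iQx_j=x_ix_j$, that is,
\begin{equation}\label{perp}
x_iQ^\perp x_j=0\qquad(i\neq j),\qquad\text{where }Q^\perp=1-Q .
\end{equation}

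\emph{Step 3.} The operator $h=Qx_n^2Q$ does not depend on $n$.
By \eqref{absorb}, $x_n^2=Q_{n-1}x_n^2Q_{n-1}$.
Since $Q_{n-1}\to Q$ strongly and $\|x_n\|=\|x_1\|$, we have $x_n^2\to h$ weakly, so $h\in\A$.

Let $e\in\A$ be the projection onto $\bigcap_i\ker x_i$.
It commutes with every $U_\sigma$, and $eH=\C e\Omega$ because $ex_i=0$ for all $i$.
Hence $e\leq Q$.
Now $\langle h\zeta,\zeta\rangle=\|x_nQ\zeta\|^2$ for every $n$, so $h\zeta=0$ if and only if $Q\zeta\in eH$.
The support projection of $h$ is therefore $Q-e$, and $Q\in\A$.

\emph{Step 4.} It follows that $\E$ is a normal conditional expectation onto the $W^*$-subalgebra $\B$.
It preserves $\phi$ because $Q\Omega=\Omega$.
The $x_i$ are identically distributed because $U_\sigma Q=Q=QU_\sigma$.
Finally, $\B Q^\perp=Q^\perp\B=0$, so \eqref{perp} gives $p(x_i)Q^\perp p'(x_j)=0$ for $p,p'\in\B\langle X\rangle_0$ and $i\neq j$.
We may thus insert $Q$ between adjacent factors of an alternating product, and this is Boolean independence.
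\end{proof}

\section{Main result}

We keep the assumptions and notation of Section 4.
In the classical and Boolean cases, $\kappa_m$ vanishes as soon as $\kappa_m(x_1,\dots,x_1)=0$.
Classically, this holds because the cumulants are $\B$-multilinear.
In the Boolean case, inserting $1=Q+Q^\perp$ between the factors of $Qa_1\cdots a_mQ$ shows that
$$\kappa_m(a_1,\dots,a_m)=Qa_1Q^\perp a_2\cdots Q^\perp a_mQ .$$
So a coefficient from $\B$ between two arguments gives zero, and the outer coefficients factor out.

\begin{proposition}\label{dichotomy}
Let the sequence be invariant under an orthogonal pair $(u,\p)$ of size $n$.
Assume that $\p=1$ in the free and classical cases, and that the entries of $u$ commute in the classical case.
Then, for each $m$, either $\kappa_m$ vanishes or $s_m(i)\p=\p$ for all $i\in[n]$.
In particular:
\begin{itemize}
\item[(a)] if the pair is not bistochastic, then $\kappa_m$ vanishes for all odd $m$;
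\item[(b)] if the pair is not cubic, then $\kappa_m$ vanishes for all $m\geq3$.
\end{itemize}
\end{proposition}

\begin{proof}
Assume the alternative for all orders less than $m$.
Fix $i$, take $b_1,\dots,b_m$ as in Lemma \ref{transfer}, and write $c_\pi=\kappa_\pi(x_1b_1,\dots,x_1b_m)$.
Apply that lemma with $\ii=(i,\dots,i)$, and expand both sides by \eqref{mc}.
We obtain
$$\sum_{\pi\in D(m)}c_\pi\otimes(w_\pi-1)\p=0,\qquad\text{where}\quad
w_\pi=\sum_{\jj\in[n]^m,\ \pi\leq\ker\jj}u_{j_1i}\cdots u_{j_mi}.$$

Suppose that $\pi$ has more than one block and that $c_\pi\neq0$.
By induction, $s_r(i)\p=\p$ for the size $r$ of each block of $\pi$.
In the classical and Boolean cases, $w_\pi$ is the product of these $s_r(i)$, so $w_\pi\p=\p$.
In the free case, $\pi$ has an interval block, and summing over its index gives the factor $s_r(i)=1$.
Deleting this block and repeating, we get $w_\pi=1$.

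Only the partition with one block remains, so
$$\kappa_m(x_1b_1,\dots,x_1b_m)\otimes(s_m(i)-1)\p=0 .$$
This proves the alternative for $m$.
Statements (a) and (b) follow by Lemma \ref{power}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{classical} and \ref{main}]
Invariance passes to quotients, so the assumptions of Section 4 hold.
Statement 1 is Proposition \ref{cl}, \ref{free} or \ref{bool}.
By Proposition \ref{dichotomy}, the distribution is symmetric if the generating pair of some $E(k)$ is not bistochastic.
It is shifted Gaussian, semicircular or Bernoulli if some generating pair is not cubic.
If both occur, only $\kappa_2$ survives.
This gives statement 4 in all cases, and statements 2 and 3 in the Boolean case.

A pair with $\p=1$ which is both cubic and bistochastic is magic, since $u_{ij}=u_{ij}\sum_lu_{il}=u_{ij}^2$.
Hence the generating pair is not bistochastic if $A_s(k)\subsetneq E(k)\subseteq A_h(k)$, and it is not cubic if $A_s(k)\subsetneq E(k)\subseteq A_b(k)$.
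The same holds with $C_g(k)$ in place of $A_g(k)$.
This gives statements 2 and 3 in the free and classical cases.

Applied to $E'(k)$, the same argument proves the assertions about quotients in the Boolean case, because a quotient of a cubic or bistochastic pair has the same property.
Finally, the tail conditional expectation of Proposition \ref{cl} extends $\E$.
It therefore gives the same $\kappa_m(x_1,\dots,x_1)$, which proves the last assertion of Theorem \ref{classical}.
\end{proof}

\begin{remark}\label{reading}
The variables are selfadjoint, as in the proofs of \cite{L2}.
In the Boolean statements 2 and 3, the arXiv text of \cite{L2} has $A_s(k)\not\subseteq E'(k)$.
Strict inclusion is what its proof uses, and the printed condition would be met by $E(k)=B_s(k)$ and $E'(k)=C_s(k)$ for $k\geq4$.
We also read $A_n(n)$ and $A_b(n)$ there as $A_h(k)$ and $A_b(k)$, restore a missing prime in statement 4, and correct an index in the Boolean cubic relation.
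The upper bounds which \cite{L2} imposes on every $E(n)$ in statements 2 and 3 are not needed.
\end{remark}

We end with an application in which a single real matrix determines the type of the distribution.

\begin{corollary}
Keep the assumptions of Section 4.
If the sequence is invariant under the matrix $-1_k$ for some $k$, then it is symmetric.
If it is invariant under the reflection $(\delta_{ij}-\frac2k)_{i,j\in[k]}$ for some $k\geq3$, then it is centered Gaussian, semicircular or Bernoulli, according to the case.
\end{corollary}

\begin{proof}
Both matrices are orthogonal with row sums $-1$, so neither is bistochastic.
The second has no zero entry, so it is not cubic.
Apply Proposition \ref{dichotomy} with $\p=1$.
\end{proof}

The first matrix defines a character of each of the algebras $C_{s'}(k)$, $A_{s'}(k)$ and $B_{s'}(k)$ of \cite{L2}.
The second defines one of each of $C_{b'}(k)$, $A_{b'}(k)$, $A_{b^\#}(k)$ and $B_{b'}(k)$.
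The two concluding corollaries of \cite{L2} follow.

\end{document}
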